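\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{mathtools,amsthm,amssymb,enumitem,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hopf}{Hopf}
\DeclareMathOperator{\ori}{or}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[The asymptotic Plateau problem in products of hyperbolic planes]{The Asymptotic Plateau Problem in Products of Three or More Hyperbolic Planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

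\begin{document}

\begin{abstract}
Let $X=(\HH^2)^r$ with $r\geq3$, and let $\TT^r=(\partial_\infty\HH^2)^r$ be its Furstenberg boundary. We prove that a Jordan curve in $\TT^r$ is the asymptotic boundary of a properly immersed minimal surface if and only if none of its $r$ coordinates is constant. The surface can be taken conformally equivalent to $\C$, with any prescribed parametrization at infinity. It is embedded if one coordinate is monotone. We obtain it as a limit of minimal planes whose factors are harmonic maps asymptotic to folded ideal polygons.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The asymptotic Plateau problem asks which curves at infinity of a nonpositively curved manifold bound complete minimal surfaces. In hyperbolic space it was solved by Anderson \cite{An}, who used convex hulls to confine the solutions of compact Plateau problems. Kloeckner and Mazzeo \cite{KM} put the question forward for symmetric spaces of higher rank, where it depends on the choice of a compactification, and studied it in $\HH^2\times\R$. In that space every continuous graph over $\partial_\infty\HH^2$ is filled by a minimal graph \cite{NR}, while many other curves bound no minimal surface \cite{ST}.

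For a product $X=(\HH^2)^r$ we use the compactification $(\overline{\HH^2})^r$. Its corner $\TT^r=(\partial_\infty\HH^2)^r$ is the Furstenberg boundary of $X$. The \emph{asymptotic boundary} of a properly immersed surface is the set of its limit points in $(\overline{\HH^2})^r\setminus X$. When $r=2$, Bonsante and Schlenker \cite{BS} showed that the graph of a quasisymmetric circle homeomorphism bounds a minimal Lagrangian graph. The same holds for every orientation-preserving homeomorphism; see the appendix of \cite{DMSST}. These results use anti-de Sitter geometry and are special to two factors. With three factors, even equivariant minimal surfaces need not be unique, as Markovi\'c showed \cite{Ma}.

A harmonic map into $X$ is minimal exactly when the Hopf differentials of its factors add up to zero. Kalaj and Zhong \cite{KZ} recently proved that every monotone circle map is the boundary value of a harmonic diffeomorphism of $\HH^2$. Here and below, \emph{monotone} means continuous, weakly monotone and of degree $\pm1$. Their theorem produces harmonic discs in $X$, but it does not control the sum of the Hopf differentials. For $r\geq3$ we know of no general existence theorem for minimal surfaces, even when all the coordinates of the curve are homeomorphisms.

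In this paper we solve the problem for all curves in $\TT^r$ when $r\geq3$, with no assumption of regularity or monotonicity.

\begin{theorem}[Main theorem]\label{thm:main}
Let $r\geq3$, and let $\varphi=(\varphi_1,\dots,\varphi_r):\R/2\pi\Z\to\TT^r$ be continuous, with every $\varphi_i$ nonconstant. Then there is a conformal minimal immersion $f=(f_1,\dots,f_r):\C\to(\HH^2)^r$ such that
\begin{equation}\label{eq:boundary}
\lim_{t\to\infty}f(te^{\ii\theta})=\varphi(\theta)\qquad\text{uniformly in }\theta.
\end{equation}
In particular, $f$ is proper and complete. Moreover, $f$ can be chosen so that $f_i$ is a diffeomorphism onto $\HH^2$ whenever $\varphi_i$ is monotone.
\end{theorem}

\begin{corollary}\label{cor:plateau}
Let $r\geq3$. Let $\Gamma\subset\TT^r$ be a Jordan curve or, more generally, a nonempty compact, connected and locally connected set. Then $\Gamma$ is the asymptotic boundary of a properly immersed minimal surface in $(\HH^2)^r$ if and only if no coordinate is constant on $\Gamma$. In that case $\Gamma$ bounds a minimal surface conformally equivalent to $\C$.
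\end{corollary}

\begin{remark}
If one $\varphi_i$ is monotone, the surface is an entire graph over the $i$-th factor and is therefore embedded. For other curves we claim only an immersion, and we do not claim that the surfaces minimize area. The bound on $r$ in Theorem \ref{thm:main} is sharp: for $r=2$ the statement fails for the diagonal circle. See Section \ref{sec:two}.
\end{remark}

We outline the proof. A polynomial $q$ of degree $n-2$, together with a factorization $q=\alpha\beta$, determines a harmonic map $\C\to\HH^2$ asymptotic to an ideal $n$-gon, which may be folded. Adding a small term $\eps z^{n-1}$ to $q$ creates one more vertex, and we show that this vertex can be placed anywhere. To keep the sum of the Hopf differentials equal to zero, we first raise the degrees of $r-1$ factors together, in a way that only duplicates old vertices. This requires $r-1\geq2$. The remaining factor can then be modified freely, because any of the others can absorb the correction. Each step displaces the directions along which the vertices are approached. A martingale argument steers these directions in the free factor and keeps them almost fixed in the others. The factors take turns being free.

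The polygonal asymptotics go back to Han, Tam, Treibergs and Wan \cite{HTTW}; see \cite{GS} for twisted polygons in $\HH^3$. The idea of passing to a limit through successively refined ideal polygons is due to Collin and Rosenberg \cite{CR}. Perturbations by monomials of high degree, and small displacements of finitely many boundary points, also occur in \cite{KZ}. Working on the coordinates in turn is a familiar device for minimal surfaces in $\R^3$; see \cite{AL}.

\subsection*{Organization of the paper}
Section \ref{sec:prelim} describes the harmonic maps attached to pairs of polynomials. In Section \ref{sec:vertex} we add a vertex to such a map, and in Section \ref{sec:motion} we control the resulting motion of the directions. Theorem \ref{thm:main} and Corollary \ref{cor:plateau} are proved in Section \ref{sec:proof}. Section \ref{sec:two} treats two factors.

\section{Preliminaries}\label{sec:prelim}

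We identify $\overline{\HH^2}$ with the closed unit disc by the Klein model, so that hyperbolic and Euclidean convexity agree. Distances in $\overline{\HH^2}$ are Euclidean unless we say otherwise. For computations with frames we use the hyperboloid in $\R^{2,1}$, with time coordinate $\ell_0$. A hyperbolic unit vector at $p$ has Euclidean length at most $1/\ell_0(p)$ in the Klein model. For three distinct ideal points, $\ori(\xi,\xi',\xi'')\in\{\pm1\}$ denotes their cyclic orientation.

\subsection{Harmonic maps}

The Hopf differential $\Hopf(h)$ of a harmonic map $h$ from a Riemann surface is the $(2,0)$-part of the pullback metric. A map $(h_1,\dots,h_r)$ into $(\HH^2)^r$ is a conformal minimal immersion if its factors are harmonic, $\sum\Hopf(h_i)=0$, and its differential is nowhere zero. A convex function of a harmonic map is subharmonic. Hence the image of a compact domain lies in the convex hull of the image of its boundary. We call this the convex hull property.

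Let $\alpha,\beta$ be nonzero coprime polynomials, put $q=\alpha\beta$, and suppose that $u:\C\to\R$ solves the rank two Hitchin equation
\begin{equation}\label{eq:hitchin}
\Delta u=|\alpha|^2e^{2u}-|\beta|^2e^{-2u}.
\end{equation}
Set $\omega=\omega_1+\ii\omega_2=\alpha e^u\,dz+\bar\beta e^{-u}\,d\bar z$. Each of the two summands of $\omega$ is annihilated by $d+\ii\,{*du}\wedge$, and \eqref{eq:hitchin} says that $d{*du}=\omega_1\wedge\omega_2$. Therefore the system
\[
dh=\omega_1e_1+\omega_2e_2,\qquad de_1=\omega_1h+{*du}\,e_2,\qquad de_2=\omega_2h-{*du}\,e_1
\]
is integrable. It defines a harmonic map $h:\C\to\HH^2$ with a positive orthonormal frame $(e_1,e_2)$ along it, uniquely once the frame at $0$ is given. We have $\Hopf(h)=q\,dz^2$, the Jacobian of $h$ is $\Delta u$, and $dh$ is nowhere zero.

Away from the zeros of $q$, take a natural coordinate $x+\ii y=\int\sqrt q\,dz$ and put $\eta=u+\frac12\log|\alpha/\beta|$. In this coordinate $\Delta\eta=2\sinh2\eta$. After rotating the frame by $\frac12\arg(\alpha/\beta)$, we have
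\begin{equation}\label{eq:frame}
dh=2\cosh\eta\,dx\,e_1+2\sinh\eta\,dy\,e_2,\qquad de_1=2\cosh\eta\,dx\,h+{*d\eta}\,e_2.
\end{equation}
The word \emph{flat} refers to the metric $|q||dz|^2$. We write $E=|\eta|+|\nabla\eta|$, with the flat gradient. We need the following form of the classical decay estimate, in which $\eta$ is allowed to change sign.

\begin{lemma}[{\cite[Lemma A.1]{LLX}}]\label{lem:decay}
There are absolute constants $A,c_0>0$ such that every solution of $\Delta\eta=2\sinh2\eta$ on a neighborhood of a closed disc of radius $R>2$ satisfies $|\eta|+|\nabla\eta|\leq Ae^{-c_0R}$ at the center.
\end{lemma}

Thus $E$ decays exponentially in the flat distance to the zeros of $q$. The existence and uniqueness in the next lemma are a special case of results of Li and Mochizuki \cite{LM}. We include a proof because we need continuity when the degree changes.

\begin{lemma}\label{lem:existence}
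Equation \eqref{eq:hitchin} has exactly one solution on $\C$. If polynomials $\alpha_\nu,\beta_\nu$ converge locally uniformly to $\alpha,\beta$, then the corresponding solutions converge smoothly on compact sets. So do the harmonic maps and their frames, provided the frames agree at $0$.
\end{lemma}

\begin{proof}
The right side of \eqref{eq:hitchin} is increasing in $u$, so the comparison principle holds. On a disc $D$, let $w_\alpha,w_\beta\geq0$ solve $-\Delta w_\alpha=|\alpha|^2$ and $-\Delta w_\beta=|\beta|^2$ with zero boundary values. For $M\geq0$, the function $M+w_\beta$ is a supersolution and $-M-w_\alpha$ is a subsolution. Hence the Dirichlet problem with zero data is solvable on every disc, and a bound for a solution on $\partial D$ gives a bound in $D$.

If $D$ is large, Lemma \ref{lem:decay} gives a bound on $\partial D$ for every solution defined on a sufficiently larger disc. This bound is uniform under small locally uniform changes of $\alpha,\beta$. By elliptic estimates, the Dirichlet solutions on an exhaustion subconverge to an entire solution, and so does every subsequence of the solutions for $(\alpha_\nu,\beta_\nu)$. Finally, Lemma \ref{lem:decay} shows that $\eta\to0$ at infinity for every entire solution. Uniqueness follows by comparison, and it gives convergence of the full sequence.
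\end{proof}

\subsection{Folded Scherk maps}

\begin{definition}
We call $h$ a \emph{folded Scherk map} with data $(\alpha,\beta)$. Write $q=cz^{n-2}+\cdots$ with $c\neq0$ and $n\geq2$. The \emph{directions} of $h$ are the angles $\theta_j=\theta_0+2\pi j/n$, $j\in\Z$, at which $ce^{\ii n\theta_j}>0$. The angles $\theta_j+\pi/n$ are its \emph{bisectors}.
\end{definition}

Suppose that $\alpha$ is constant and $\beta$ is not. Then $\eta\to+\infty$ at the zeros of $q$ and $\eta\to0$ at infinity, so $\eta>0$ by the maximum principle. The Jacobian is then positive; these are the maps of \cite{HTTW}. With the roles of $\alpha$ and $\beta$ exchanged, the Jacobian is negative. In general $h$ has folds.

\begin{lemma}\label{lem:path}
There are absolute constants $\delta_0,C>0$ with the following property. Consider a path that avoids the zeros of $q$, parametrized by flat arclength $s\geq0$, along which
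\[
x'\geq\kappa>0,\qquad E\leq1,\qquad \delta:=\int E\,ds\leq\delta_0.
\]
Let $\ell$ be a linear functional on $\R^{2,1}$ that is positive on $\HH^2$. With $e_1$ as in \eqref{eq:frame}, put $a_\pm=\ell(h\pm e_1)\geq0$ and $\rho=a_-/a_+$. If $\rho(0)\leq1$, then
\[
\Big|\log\frac{a_+(s)}{a_+(0)}-2\big(x(s)-x(0)\big)\Big|\leq C\delta,\qquad
\rho(s)\leq e^{-4\kappa s}+C\int_0^se^{-4\kappa(s-s')}E(s')\,ds'.
\]
If moreover $\ell=\ell_0$, the image of the path has Euclidean length at most $C/(\kappa\,\ell_0(p))$, where $p$ is its initial point.
\end{lemma}

\begin{proof}
We have $|\ell(e_2)|\leq\ell(h)=(a_++a_-)/2$. So \eqref{eq:frame} gives $a_\pm'=\pm2x'a_\pm+O(E)(a_++a_-)$, and
\[
\rho'\leq-4\kappa\rho+CE(1+\rho)^2,\qquad (\log a_+)'=2x'+O(E)(1+\rho).
\]
For small $\delta_0$ the first inequality keeps $\rho\leq2$, and both estimates follow by integration. For $\ell=\ell_0$ they give $\ell_0(h(s))\geq C^{-1}e^{2\kappa s}\ell_0(p)$. Since the hyperbolic speed of the image is bounded, the length bound follows.
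\end{proof}

\begin{proposition}\label{prop:polygon}
A folded Scherk map has ideal points $\xi_j=\xi_{j+n}$, called its \emph{vertices}, with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item As $t\to\infty$, $h(te^{\ii\theta})\to\xi_j$ locally uniformly for $|\theta-\theta_j|<\pi/n$.
\item As $t\to\infty$, the distance from $h(te^{\ii\theta})$ to the segment $[\xi_j,\xi_{j+1}]$ tends to zero uniformly for $\theta\in[\theta_j,\theta_{j+1}]$. Moreover $\xi_j\neq\xi_{j+1}$.
\item For every ideal point $\xi$ that is not a vertex,
\begin{equation}\label{eq:area}
\sum_{j=1}^n\ori(\xi,\xi_j,\xi_{j+1})=\deg\beta-\deg\alpha.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
On the circle $|z|=t$ we have $E=O(\exp(-c_1t^{n/2}))$ for some $c_1>0$, and the circle has flat length $O(t^{n/2})$.

(a) Fix a compact interval of angles with $|\theta-\theta_j|<\pi/n$. For large $t_0$ and the appropriate sign of $\sqrt q$, the rays $\{te^{\ii\theta}:t\geq t_0\}$ satisfy the hypotheses of Lemma \ref{lem:path} with a common $\kappa$. Take $\ell=-\langle h(t_0e^{\ii\theta}),\cdot\rangle$, for which $\rho(0)=1$. On the future cone these functionals are uniformly comparable to $\ell_0$. Hence, for some $c_2>0$ and uniformly in $\theta$,
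\begin{equation}\label{eq:outgoing}
\ell_0\big(h(te^{\ii\theta})\big)\geq\exp(c_2t^{n/2})\ \text{ for large }t,\qquad
\frac{\ell_0(h-e_1)}{\ell_0(h+e_1)}(te^{\ii\theta})\longrightarrow0.
\end{equation}
So the images of the rays converge uniformly to ideal points. The circular arcs joining the rays have images of Euclidean length tending to zero, so these ideal points coincide.

(b) By (a), it suffices to treat the arc $\gamma_t$ of $|z|=t$ on which $|\theta-\theta_j-\pi/n|\leq\pi/2n$. For large $t$ we can orient it so that $x'\geq1/2$. Let $L$ be the increment of $2x$ along it. Since $\int_{\gamma_t}E\,ds\to0$, the hyperbolic length of $h(\gamma_t)$ is at most $L+o(1)$.

Apply Lemma \ref{lem:path} with $\ell=-\langle v,\cdot\rangle$, where $v$ is the initial value of the null vector $h-e_1$. Then $\rho(0)=0$, and the Busemann function $\log\ell(h)$ increases by at least $L-o(1)$. Thus the length of $h(\gamma_t)$ exceeds the hyperbolic distance between its endpoints by $o(1)$. It follows that $h(\gamma_t)$ lies within $o(1)$ of the segment joining its endpoints, which tend to $\xi_j$ and $\xi_{j+1}$.

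The region swept out by the arcs $\gamma_t$ contains a half-line $\{x=\mathrm{const}\}$ going to infinity. By \eqref{eq:frame} and the decay of $\eta$, its image has finite hyperbolic length. So $[\xi_j,\xi_{j+1}]$ contains a point of $\HH^2$, and $\xi_j\neq\xi_{j+1}$.

(c) The Jacobian $\Delta u=2|q|\sinh2\eta$ is integrable. Since $u=\eta+\frac12\log|\beta/\alpha|$, its integral is $\pi(\deg\beta-\deg\alpha)$. By (a) and (b), the degree of $h$ over a point outside the edges is the winding number of the polygon about that point. By the area formula, the integral therefore equals the sum of the signed areas of the ideal triangles $(\xi,\xi_j,\xi_{j+1})$. Each of them has area $\pi$.
\end{proof}

\subsection{Other auxiliary results}\label{subsec:aux}

A nonconstant continuous loop in $\partial_\infty\HH^2$ can be written as $\psi\circ m$, where $m:\R\to\R$ is continuous and nondecreasing with $m(\theta+2\pi)=m(\theta)+2\pi$, and $\psi$ is continuous, $2\pi$-periodic and constant on no interval. To obtain $m$, collapse the maximal arcs on which the loop is constant. If the loop is monotone, then $\psi$ is a circle homeomorphism.

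We call $t$ a \emph{crossing point} of $\psi$ if $\psi$ maps every neighborhood of $t$ onto a neighborhood of $\psi(t)$.

\begin{lemma}\label{lem:crossing}
Every interval contains crossing points with infinitely many different values. If $t$ is a crossing point and $I$ is a neighborhood of $t$, then there are an open arc $U\ni\psi(t)$ and an orientation of $U$ such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item every point of $U$ is the value of $\psi$ at a crossing point in $I$;
\item if $\xi'$ strictly precedes $\xi''$ in $U$, then $\xi'=\psi(t')$ and $\xi''=\psi(t'')$ for crossing points $t'<t''$ in $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
On a short interval we may regard $\psi$ as real valued. Let $y$ lie strictly between $\psi(s)$ and $\psi(s')$, where $s<s'$. The sets $\{\psi<y\}$ and $\{\psi>y\}$ are nonempty and their union is dense in $[s,s']$. So their closures meet, at a crossing point in $(s,s')$ with value $y$. This proves the first assertion.

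For the second, choose $s<s'$ close to $t$ with $\psi(t)$ strictly between $\psi(s)$ and $\psi(s')$. Let $U$ be the arc running from $\psi(s)$ to $\psi(s')$. Then (a) holds. For (b), split $[s,s']$ at a point whose value lies strictly between $\xi'$ and $\xi''$, and apply the first paragraph to both parts.
\end{proof}

\section{Adding a vertex}\label{sec:vertex}

Fix a folded Scherk map $h$ with data $(\alpha,\beta)$ and $q=cz^{n-2}+\cdots$. We consider
\begin{equation}\label{eq:perturb}
q'=q+p+\eps z^{n-1},\qquad \deg p\leq n-2,
\end{equation}
with $p$ and $\eps$ small. The polynomial $q'$ has $n-2$ zeros close to those of $q$. If $\eps\neq0$, it has one more zero $a$, asymptotic to $-c/\eps$. Let $\alpha_0$ have the leading coefficient of $\alpha$, and let its zeros be the zeros of $q'$ close to those of $\alpha$. Given a sign $\sigma$, put
\[
\alpha'=\begin{cases}(1-z/a)\,\alpha_0&\text{if }\eps\neq0\text{ and }\sigma=-1,\\ \alpha_0&\text{otherwise,}\end{cases}
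\qquad\beta'=q'/\alpha'.
\]
These polynomials are coprime and converge locally uniformly to $\alpha,\beta$ as $(p,\eps)\to0$. Let $h'$ be the folded Scherk map with data $(\alpha',\beta')$ and with the same frame at $0$ as $h$. We call it a \emph{perturbation} of $h$. By Lemma \ref{lem:existence}, $h'\to h$ smoothly on compact sets. If $\eps\neq0$, then
\begin{equation}\label{eq:degrees}
\deg\beta'-\deg\alpha'=\deg\beta-\deg\alpha+\sigma.
\end{equation}

\begin{lemma}\label{lem:rays}
Let $0<\vartheta<\pi/n$ and $\delta>0$. There is $R$ such that every sufficiently small perturbation satisfies
\[
|h'(te^{\ii\theta})-\xi_j|<\delta\qquad\text{whenever}\quad t\geq R,\quad|\theta-\theta_j|\leq\vartheta,\quad\eps e^{\ii(n+1)\theta}\geq0.
\]
\end{lemma}

\begin{proof}
On such a ray, $\eps z^{n+1}\geq0$ and $|\arg(cz^n)|\leq n\vartheta<\pi$. For large $t$ and small $p$, the other terms of $z^2q'$ are small compared with $t^n$. Hence $\arg(z^2q')$ stays in a compact subset of $(-\pi,\pi)$, and $x'\geq\kappa>0$ along the ray in a natural coordinate of $q'$.

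For the same reason, $|z^2q'|$ is comparable to $w(t)=t^n+|\eps|t^{n+1}$ on a disc about $te^{\ii\theta}$ whose radius is a fixed multiple of $t$. So the flat distance from $te^{\ii\theta}$ to the zeros of $q'$ is at least a fixed multiple of $\sqrt{w(t)}$. By Lemma \ref{lem:decay}, for large $R$ the function $E$ of $h'$ is at most $1$ on the part $t\geq R$ of the ray, and its integral there is at most
\[
C\int_R^\infty\sqrt w\,e^{-c_3\sqrt w}\,\frac{dt}t\leq C'R^{-n/2}.
\]
The constants $\kappa,c_3,C,C'$ do not depend on $R$, on $\theta$ or on the perturbation.

Choose $R$ so large that this bound is less than $\delta_0$ and that, at the points $Re^{\ii\theta}$, we have $|h-\xi_j|<\delta/3$, the ratio in \eqref{eq:outgoing} is less than $1/2$, and the length bound of Lemma \ref{lem:path} is less than $\delta/3$. These strict inequalities persist for small perturbations. Now apply Lemma \ref{lem:path} to $h'$ with $\ell=\ell_0$.
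\end{proof}

Taking $\eps=0$, we see that \emph{the vertices depend continuously on the data as long as the degrees are fixed}.

Now let $\eps\neq0$ and put $\tau=\arg(-c/\eps)$. Let $v_\tau$ be the $2\pi$-periodic function with $v_\tau(\theta)=\tau+\pi-\theta$ for $\theta\in[\tau,\tau+2\pi)$, and set
\begin{equation}\label{eq:T}
T_\tau(\theta)=\theta+\frac{v_\tau(\theta)}{n+1}.
\end{equation}
The directions of $h'$ are the solutions of $\eps e^{\ii(n+1)\theta}>0$. Substitution shows that the angles $T_\tau(\theta_l)$ are among them, and these account for $n$ of the $n+1$ directions modulo $2\pi$. If $\theta_j<\tau\leq\theta_{j+1}$ and $b=\theta_j+\pi/n$, the remaining direction is
\begin{equation}\label{eq:newdirection}
\theta^*=b+\frac{\tau-b}{n+1},
\end{equation}
which lies between $T_\tau(\theta_j)$ and $T_\tau(\theta_{j+1})$. Write $\xi_l'$ for the vertex of $h'$ in the direction $T_\tau(\theta_l)$, and $\xi^*$ for the vertex in the direction $\theta^*$.

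\begin{proposition}\label{prop:insert}
Let $p=0$ and $\eps\neq0$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item As $\eps\to0$, $\xi_l'\to\xi_l$ for every $l$, uniformly in $\tau$.
\item For all small $\eps$, $\ori(\xi_j',\xi^*,\xi_{j+1}')=\sigma$.
\item Fix $\tau\neq b$ and let $\eps\to0$. Then $\xi^*\to\xi_j$ if $\tau<b$, and $\xi^*\to\xi_{j+1}$ if $\tau>b$. Thus one vertex splits into two nearby vertices, whose order on the circle can be prescribed by the choice of $\sigma$.
\item Fix $j$ and an ideal point $\xi\notin\{\xi_j,\xi_{j+1}\}$, and take $\sigma=\ori(\xi_j,\xi,\xi_{j+1})$. Then there are arbitrarily small $\eps$, with $\tau$ arbitrarily close to $b$, for which $\xi^*=\xi$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $|T_\tau(\theta_l)-\theta_l|\leq\pi/(n+1)<\pi/n$, part (a) follows from Lemma \ref{lem:rays}.

Consecutive vertices of $h$ are distinct. So, by (a), the sum in \eqref{eq:area} has the same value for the $n$-gon $(\xi_l')$ as for $(\xi_l)$. Inserting $\xi^*$ changes this sum by $\ori(\xi_j',\xi^*,\xi_{j+1}')$. Formula \eqref{eq:area} for $h'$, together with \eqref{eq:degrees}, gives (b).

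If $\tau\neq b$, then by \eqref{eq:newdirection} the angle $\theta^*$ is at distance less than $\pi/n$ from $\theta_j$ or from $\theta_{j+1}$, according as $\tau<b$ or $\tau>b$. So (c) follows from Lemma \ref{lem:rays} and (b).

For (d), fix a small $s>0$ and then a sufficiently small value of $|\eps|$. Let $\tau$ run from $b-s$ to $b+s$. The vertex $\xi^*$ moves continuously. By (b) it stays in the open arc that runs from $\xi_j'$ to $\xi_{j+1}'$ with orientation $\sigma$. By (a) this arc always contains $\xi$, at a definite distance from its ends. By (c), $\xi^*$ starts near the first end and finishes near the second. Hence it passes through $\xi$.
\end{proof}

We also need to control the perturbation between the rays.

\begin{lemma}\label{lem:hull}
For every $\delta>0$ there is $R$ such that every sufficiently small perturbation has the following property. If $|z|\geq R$, then $h'(z)$ lies within $\delta$ of the convex hull of those vertices of $h$ and $h'$ whose directions are within $6\pi/n$ of $\arg z$.
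\end{lemma}

\begin{proof}
Cut $\{|z|\geq R\}$ along the rays in the directions $T_\tau(\theta_l)$ if $\eps\neq0$, and in the directions of $h'$ if $\eps=0$. Each resulting sector has opening at most $4\pi/n$. Choose $R$ large, and then take the perturbation small.

On the two sides of a sector, $h'$ is within $\delta$ of the corresponding vertices of $h$, by Lemma \ref{lem:rays}. On the arc $|z|=R$, it is within $\delta$ of the corresponding edges of $h$, by Proposition \ref{prop:polygon}(b) and the convergence $h'\to h$. On the arcs $|z|=t$ with $t$ large, it is within $\delta$ of its own edges. Apply the convex hull property to the truncated sectors.
\end{proof}

\section{Motion of the directions}\label{sec:motion}

The rule \eqref{eq:T} does not involve the vertices, so we can study it on its own. Start from a grid $\theta_j=\theta_0+2\pi j/k$, where $k\geq2$, and call its points \emph{marked}. A sequence of angles $\tau_k,\tau_{k+1},\dots$ produces grids with $k+1,k+2,\dots$ points modulo $2\pi$. The marked points keep their order and move according to
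\begin{equation}\label{eq:dynamics}
x_j(k)=\theta_j,\qquad x_j(n+1)=x_j(n)+\frac{v_{\tau_n}(x_j(n))}{n+1}.
\end{equation}

Let $(S_n)_{n\geq k}$ be a martingale with $S_k=0$ and $|S_{n+1}-S_n|\leq2\pi/(n+1)$. It converges almost surely, and the maximal form of the Azuma--Hoeffding inequality gives
\begin{equation}\label{eq:azuma}
\mathbb P\Big(\sup_n|S_n|>\lambda\Big)\leq2\exp\big(-\lambda^2k/8\pi^2\big).
\end{equation}
Put $\lambda_k=C_rk^{-1/4}$. We choose $C_r$ so large that, for all $k\geq2$, we have $\lambda_k\geq4\pi/k$ and the right side of \eqref{eq:azuma} at $\lambda=\lambda_k/4$ is less than $1/(rk)$.

The first lemma keeps several grids almost at rest with a single sequence of angles.

\begin{lemma}\label{lem:rest}
Consider at most $r$ grids of $k$ points, indexed by $l$, and real constants $s_{l,n}$. There is a sequence $(\tau_n)$ such that, when the $l$-th grid is driven by the angles $\tau_n+s_{l,n}$, every marked point stays within $\lambda_k$ of its initial position. No driving angle is a point or a bisector of the grid on which it acts.
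\end{lemma}

\begin{proof}
Choose the $\tau_n$ independently and uniformly. The last assertion then holds almost surely. For each $\theta$ the function $\tau\mapsto v_\tau(\theta)$ has mean zero, so the displacement of each marked point is a martingale. Apply \eqref{eq:azuma} to the at most $rk$ marked points.
\end{proof}

The second lemma carries the marked points of one grid to prescribed positions.

\begin{lemma}\label{lem:steer}
Let $(y_j)_{j\in\Z}$ be strictly increasing, with $y_{j+k}=y_j+2\pi$. There is a sequence $(\tau_n)$, in which each $\tau_n$ is a bisector of the current grid, such that for every $j$ the point $x_j(n)$ converges to $y_j$ and always lies within $\lambda_k$ of the interval with endpoints $\theta_j$ and $y_j$.
\end{lemma}

\begin{proof}
Put $D_j=x_j-y_j$ and $M=|D_0(k)|+\lambda_k$. Fix $\kappa\in(0,1)$ with
\begin{equation}\label{eq:kappa}
\kappa(\pi+M)<(1-\kappa)\pi/k.
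\end{equation}
At time $n$, let $g_j=x_{j+1}-x_j$ and $g_j^*=y_{j+1}-y_j$. For a parameter $s\in(0,1)$, let $\tilde\tau$ be the random angle that equals $x_j+sg_j$ with probability
\[
P_j=\big((1-\kappa)g_j+\kappa g_j^*\big)/2\pi,\qquad 0\leq j<k.
\]
We have $v_{\tilde\tau}(x_0)=\tilde\tau-x_0-\pi$ and $\sum_jg_j(x_j+g_j/2-x_0-\pi)=0$. Therefore
\[
\Big|\,\mathbb E\,v_{\tilde\tau}(x_0)-(1-\kappa)\Big(s-\frac12\Big)\frac1{2\pi}\sum_{j=0}^{k-1}g_j^2\,\Big|\leq\kappa\pi.
\]
Suppose that $|D_0|\leq M$. Since $\sum g_j^2\geq4\pi^2/k$, inequality \eqref{eq:kappa} and the intermediate value theorem give an $s$ with $\mathbb E\,v_{\tilde\tau}(x_0)=-\kappa D_0$. Moreover,
\[
\mathbb E\big(v_{\tilde\tau}(x_{j+1})-v_{\tilde\tau}(x_j)\big)=2\pi P_j-g_j=-\kappa(D_{j+1}-D_j).
\]
So $\mathbb E\,v_{\tilde\tau}(x_j)=-\kappa D_j$ for all $j$. If $|D_0|>M$, take $s=1/2$. In either case, let $\tau_n$ be a bisector within $\pi/n$ of $\tilde\tau$ that lies between the same two marked points. Then $|v_{\tau_n}(x_j)-v_{\tilde\tau}(x_j)|\leq\pi/n$.

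Define $S_j(k)=0$ and
\[
S_j(n+1)-S_j(n)=\frac{v_{\tau_n}(x_j(n))-\mathbb E\,v_{\tilde\tau}(x_j(n))}{n+1},
\]
where the expectation is conditional on the past. Then $S_j$ is the sum of a martingale as in \eqref{eq:azuma} and a sequence of total variation at most $\pi/k$. So there is an outcome for which every $S_j$ converges and $\sup_{j,n}|S_j(n)|\leq\lambda_k/2$. Fix it.

The numbers $w_n=\prod_{l=k+1}^n(1-\kappa/l)$ decrease to zero. As long as $|D_0|\leq M$ at all earlier times, \eqref{eq:dynamics} gives
\[
D_j(n)=w_nD_j(k)+w_n\sum_{l=k}^{n-1}\frac{S_j(l+1)-S_j(l)}{w_{l+1}}.
\]
By summation by parts, the last term has absolute value at most $\lambda_k$. By induction, $|D_0|\leq M$ at all times. By Kronecker's lemma the last term tends to zero. Both assertions follow.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Write $\varphi_i=\psi_i\circ m_i$ as in Section \ref{subsec:aux}.

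\begin{definition}
A \emph{configuration of order $n$} consists of folded Scherk maps $h_1,\dots,h_r$, each with $n$ vertices, and real numbers $t_{i,j}$, such that:
\begin{itemize}
\item $\sum_i\Hopf(h_i)=0$;
\item for each $i$, the sequence $(t_{i,j})_{j\in\Z}$ is strictly increasing, $t_{i,j+n}=t_{i,j}+2\pi$, and each $t_{i,j}$ is a crossing point of $\psi_i$;
\item the vertex of $h_i$ in its direction $\theta_{i,j}$ is $\psi_i(t_{i,j})$.
\end{itemize}
We call $t_{i,j}$ the \emph{parameter} of that vertex. The \emph{error} of the $i$-th factor is
\[
d_i=\max_j|t_{i,j}-m_i(\theta_{i,j})|.
\]
\end{definition}

Configurations of order $2$ exist. Indeed, take $\alpha_i=1$ and nonzero constants $\beta_i$ with sum zero. Each $h_i$ then maps onto a geodesic. By the choice of the frame at $0$, its two vertices can be made two distinct values of $\psi_i$ at crossing points.

A \emph{move} replaces each $h_i$ by a perturbation, possibly the trivial one, keeps the sum of the Hopf differentials equal to zero, and assigns parameters as above to the vertices of the new maps. After a move the factors may have different numbers of vertices, but their errors are still defined. Let $\mu$ be a common nondecreasing modulus of continuity of the $m_i$, and put
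\[
\gamma_k=\mu(2\pi/k)+\mu(2\lambda_k)+1/k.
\]
Then $\gamma_k\to0$.

\begin{proposition}\label{prop:round}
Fix a configuration of order $k$, with errors $d_1,\dots,d_r$, and an index $i$. There is a finite sequence of moves that ends at a configuration of larger order, such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item after every move, the error of the $l$-th factor is at most $2d_l+\gamma_k$, for every $l$;
\item at the end, the error of the $i$-th factor is at most $3/k$;
\item if $\varphi_l$ is monotone, every vertex added to the $l$-th factor is added with $\sigma=\deg\varphi_l$.
\end{enumerate}
Each move can be taken arbitrarily small, after the preceding moves have been chosen.
\end{proposition}

\begin{proof}
Call the $i$-th factor active and the others passive. Mark the present vertices of all the factors. We first plan the directions and the new parameters, and then make the moves.

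\emph{The active factor.} We drop the index $i$. Choose $y_j\in m^{-1}(t_j)$ with $y_{j+k}=y_j+2\pi$. This sequence is strictly increasing, so Lemma \ref{lem:steer} gives a sequence of bisectors, that is, a sequence of edges to be subdivided. Stop at an order $k'>k$ at which $|m(x_j(k'))-t_j|<1/k$ for all $j$.

To each point $\theta$ of the final grid that lies strictly between $x_j(k')$ and $x_{j+1}(k')$, assign the point of $[t_j,t_{j+1}]$ nearest to $m(\theta)$. It is within $1/k$ of $m(\theta)$. By Lemma \ref{lem:crossing} we can shift the assigned points slightly so that they become crossing points, form a strictly increasing periodic sequence together with the $t_j$, and remain within $2/k$ of $m(\theta)$. We can also arrange that, in one period, their values under $\psi$ differ from one another and from the old vertices. This prescribes a parameter and a value for each vertex to be inserted.

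\emph{The passive factors.} Since $r-1\geq2$, there are nonzero constants $B_l$, $l\neq i$, with $\sum B_l=0$. In passing from order $n$ to order $n+1$, we shall add $B_l\eps_nz^{n-1}$ to the polynomial $q_l$. For $n=k$, the resulting driving angles of the passive grids differ from $-\arg\eps_k$ by fixed constants. For $n>k$ they all equal $\arg(-\eps_{n-1}/\eps_n)$. So we can choose the arguments of $\eps_k,\dots,\eps_{k'-1}$ according to Lemma \ref{lem:rest}.

\emph{The moves.} For each $n=k,\dots,k'-1$ we make two moves.

First add $B_l\eps_nz^{n-1}$ to $q_l$ for all $l\neq i$, with the planned argument and with $|\eps_n|$ small. By Proposition \ref{prop:insert}(a) and (c), one vertex of each passive factor splits in two, and the other vertices move arbitrarily little. In each factor choose $\sigma$ so that the two nearby vertices have the order required by Lemma \ref{lem:crossing}(b). That lemma then gives strictly increasing parameters for all the vertices, each as close as we wish to the parameter of the vertex from which it came.

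Next add $\eps_n'z^{n-1}$ to $q_i$ and subtract it from one passive $q_l$. By Proposition \ref{prop:insert}(d), we can take $\eps_n'$ arbitrarily small, with $\tau$ arbitrarily close to the bisector of the planned edge, so that the prescribed vertex is inserted in that edge. We give it the prescribed parameter. The polynomial $q_l$ already has degree $n-1$, so its perturbation does not change the degree. Hence all the other vertices move arbitrarily little, and Lemma \ref{lem:crossing}(a) gives them nearby parameters.

Both moves preserve $\sum_l q_l=0$. The second move causes arbitrarily small deviations from the planned directions. The plan is finite, and the conditions that we used are open: passive driving angles are neither grid points nor bisectors, parameters increase strictly, and each inserted value differs from its two neighbors. So the plan can be followed to any desired accuracy in the directions and the parameters. This gives (b).

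If $\varphi_l$ is monotone, then $\psi_l$ is a homeomorphism. Three consecutive vertices of the $l$-th factor then have orientation $\deg\varphi_l$. So (c) follows from Proposition \ref{prop:insert}(b).

To prove (a), consider any factor, again without its index, and let $\theta_j,t_j$ be its initial directions and parameters. Let $I_j$ be the smallest interval that contains $t_j$, $t_{j+1}$, $m(\theta_j)$ and $m(\theta_{j+1})$. Its length is at most $2d+\mu(2\pi/k)$. At any stage, take a vertex with direction $\theta$ and parameter $t$ that lies between the marked vertices $j$ and $j+1$, or is one of them. If the plan is followed accurately enough, then $t$ is within $1/k$ of $I_j$. By Lemma \ref{lem:rest} for a passive factor, and by Lemma \ref{lem:steer} and $m(y_j)=t_j$ for the active one, $m(\theta)$ is within $\mu(2\lambda_k)$ of $I_j$. Hence $|t-m(\theta)|\leq2d+\gamma_k$.
\end{proof}

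\begin{proof}[Proof of Theorem \ref{thm:main}]
Start from the configuration of order $2$ above. Apply Proposition \ref{prop:round} repeatedly, with $i=1,\dots,r,1,\dots,r,\dots$. Let $f^\nu=(h^\nu_1,\dots,h^\nu_r)$ be the map obtained after $\nu$ moves. It is a conformal minimal immersion. The orders tend to infinity, and each factor is active once in every $r$ applications. So parts (a) and (b) of the proposition show that all the errors tend to zero. Since the $\psi_i$ are uniformly continuous, the vertices and directions of $f^\nu$ satisfy
\begin{equation}\label{eq:verticesconverge}
\max_{i,j}\big|\xi^\nu_{i,j}-\varphi_i(\theta^\nu_{i,j})\big|\longrightarrow0.
\end{equation}

We now fix the sizes of the moves. Once $f^\nu$ is known, choose $R_\nu>R_{\nu-1}+1$ so that Lemma \ref{lem:hull} holds for all its factors with $\delta=2^{-\nu}$. By Lemma \ref{lem:existence}, we can then make $f^{\nu+1}$ as close to $f^\nu$ as we wish in $C^2$ on $\{|z|\leq R_\nu\}$. We take this distance less than $2^{-\nu}$, and decreasing so fast that $f^\nu$ converges in $C^2$ on compact sets to an immersion $f:\C\to(\HH^2)^r$. The limit is conformal and harmonic.

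Let $R_\nu\leq|z|\leq R_{\nu+1}$. Then $|f_i(z)-h_i^{\nu+1}(z)|\leq2^{-\nu}$. By Lemma \ref{lem:hull}, the point $h_i^{\nu+1}(z)$ is within $2^{-\nu}$ of the convex hull of vertices of $h_i^\nu$ and $h_i^{\nu+1}$ whose directions are within $o(1)$ of $\arg z$. By \eqref{eq:verticesconverge}, all these vertices are within $o(1)$ of $\varphi_i(\arg z)$, uniformly in $z$. This proves \eqref{eq:boundary}. In particular every $f_i$ is proper.

Finally, suppose that $\varphi_i$ is monotone. By Proposition \ref{prop:round}(c), one of the two polynomials in the data of $h_i^\nu$ is always constant. So the Jacobian of $h_i^\nu$ is nowhere zero for $\nu\geq2$. Taking the moves smaller if necessary, we ensure that the Jacobian of $f_i$ is nowhere zero as well. Then $f_i$ is a proper local diffeomorphism to the simply connected surface $\HH^2$, hence a diffeomorphism.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:plateau}]
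By the Hahn--Mazurkiewicz theorem, $\Gamma$ is the image of a continuous loop $\varphi$. If no coordinate is constant, Theorem \ref{thm:main} gives a properly immersed minimal plane. By \eqref{eq:boundary}, its asymptotic boundary is exactly $\Gamma$.

Conversely, let a properly immersed minimal surface have asymptotic boundary $\Gamma$, and suppose that the $i$-th coordinate equals $\xi$ on $\Gamma$. The projection of the surface to the $i$-th factor is harmonic and tends to $\xi$ at infinity. By the convex hull property on an exhaustion, its image lies in every Euclidean disc centered at $\xi$. This is impossible, since $\xi\notin\HH^2$.
\end{proof}

\section{Comparison with two factors}\label{sec:two}

The hypothesis $r\geq3$ was used only to find the constants $B_l$. We show that Theorem \ref{thm:main} fails without it.

\begin{proposition}
There is no conformal minimal immersion $f=(f_1,f_2):\C\to\HH^2\times\HH^2$ such that $f(te^{\ii\theta})\to(e^{\ii\theta},e^{\ii\theta})$ uniformly as $t\to\infty$.
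\end{proposition}

\begin{proof}
Suppose that $f$ exists. Take half-planes $H_1,H_2$ whose closures in $\overline{\HH^2}$ are disjoint. Let $s_i$ be the signed hyperbolic distance from $f_i$ to $\partial H_i$, positive in $H_i$. By the boundary condition, the set $K=\{s_1\geq0,\ s_2\geq0\}$ is compact.

Write the pullback of the hyperbolic metric by $f_i$ as $ds_i^2+\chi_i^2$. In the metric induced by $f$, harmonicity gives $\Delta s_i=\tanh(s_i)|\chi_i|^2$. Suppose that $s_1s_2$ has a positive maximum on $K$. At the maximum point, $ds_1=s_1\zeta$ and $ds_2=-s_2\zeta$ for some covector $\zeta$. The induced metric there is $(s_1^2+s_2^2)\zeta^2+\chi_1^2+\chi_2^2$. Hence $(s_1^2+s_2^2)|\zeta|^2\leq1$ and $|\chi_1|^2+|\chi_2|^2\geq1$. With $M=\max(s_1,s_2)$ we obtain
\[
0\geq\frac{\Delta(s_1s_2)}{s_1s_2}=\sum_{i=1}^2\frac{\tanh s_i}{s_i}|\chi_i|^2-2|\zeta|^2\geq\frac{\tanh M}M-\frac2{M^2}.
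\]
Thus $M<3$, and $s_1s_2<9$ on $K$.

If the hyperbolic distance between $f_1(z)$ and $f_2(z)$ exceeded $6$ at some $z$, we could choose $H_1,H_2$ with boundaries orthogonal to the geodesic joining these points and with $s_1(z)=s_2(z)=3$. So $f_1$ and $f_2$ are at bounded hyperbolic distance. Two harmonic maps $\C\to\HH^2$ at bounded distance coincide unless their images lie in geodesics \cite[Proposition 5.6]{LLX}, and the boundary condition excludes this exception. Therefore $f_1=f_2$ and $2\Hopf(f_1)=0$. In the Poincar\'e disc, $f_1$ is then a bounded holomorphic or antiholomorphic function on $\C$. So it is constant, a contradiction.
\end{proof}

\end{document}
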